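\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[centertags]{amsmath}
\usepackage{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tv}{\mathbf t}
\newcommand{\N}{\mathbf N}
\newcommand{\iu}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Translation submanifolds in Euclidean space with constant Gauss--Kronecker curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypersurface of $\R^{n+1}$, $n\geq2$, which is the sum of $n$ arbitrary curves and has constant Gauss--Kronecker curvature $K$ is shown to be cylindrical, so that $K=0$. For even $n$, where $K$ is intrinsic, we obtain $K=0$ in every codimension. In both cases it suffices that $K$ be constant along the translates of one of the curves. We also show that circular cylinders are the only sums of $n$ curves in $\R^{n+1}$ with non-zero constant mean curvature.
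\end{abstract}

\section{Introduction and statement of the results}

We study the following question of local differential geometry:
\begin{quote}{\it Can a submanifold of Euclidean space which is the sum of $n\geq 2$ curves have non-zero constant Gauss--Kronecker curvature?}
\end{quote}

Surfaces swept out by translating one curve along another go back to Scherk, Lie and Darboux (\cite{da}). The construction makes sense in every dimension and codimension.

\begin{definition}
A translation submanifold $M^n\subset\R^m$ is a $C^\infty$ immersion of the form
$$\Psi(u_1,\dots,u_n)=\alpha_1(u_1)+\dots+\alpha_n(u_n),$$
defined on a product of open intervals. The curves $\alpha_i$ are its generating curves. When $m=n+1$ we call $M$ a translation hypersurface, and we say that it is cylindrical if some non-zero constant vector is tangent to it at every point.
\end{definition}

The Gauss--Kronecker curvature $K$ of a hypersurface is the determinant of its shape operator. It vanishes on cylindrical hypersurfaces. When $n$ is even, $K$ is defined in any codimension by
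\begin{equation}\label{eq:K}
K=\frac{1}{(n-1)!!}\,\mathbb E[\det A_\eta],
\end{equation}
where $A_\eta$ is the shape operator and $\eta$ is a standard Gaussian vector of the normal space. This function, also called the Lipschitz--Killing curvature, is intrinsic: up to a factor depending on $n$, it is the integrand of the Gauss--Bonnet--Chern theorem. It agrees with the previous definition for hypersurfaces, and it is the Gaussian curvature for $n=2$.

The following answers to our question are known.
\begin{enumerate}
\item A translation surface of $\R^3$ with constant $K$ is cylindrical. This is the theorem of Hasanis and L\'opez \cite{hl}, which completed the work of Liu \cite{liu} and of L\'opez and Moruz \cite{lm}.
\item A translation surface of $\R^m$ with constant $K$ is flat. Han and Hou \cite{hh} proved this more generally for products of two curves in a Lie group with a bi-invariant metric.
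\item A graph $x_{n+1}=f_1(x_1)+\dots+f_n(x_n)$ with constant $K$ is cylindrical (Seo \cite{seo}). The same holds if the $x_i$ are replaced by independent linear forms (Aydin \cite{ay}).
\end{enumerate}
In the third item all the generating curves are planar. The case of arbitrary curves in $\R^{n+1}$ is posed in \cite[Problem 1]{ay}, and the study of higher codimension is proposed at the end of \cite{lsss}. Our main result answers the question in all the dimensions and codimensions in which $K$ has been defined, with no assumption on the curves.

\begin{theorem}\label{t1}
Let $M^n\subset\R^m$, $n\geq2$, be a translation submanifold, and suppose that $m=n+1$ or that $n$ is even. If $K$ is constant or, more generally, if $K$ is a finite sum
\begin{equation}\label{eq:rank}
K=\sum_{l} g_l(u_1)f_l(u_2,\dots,u_n)
\end{equation}
with smooth functions $g_l$ and $f_l$, then $K=0$. If $m=n+1$, then $M$ is moreover cylindrical.
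\end{theorem}

Condition (\ref{eq:rank}) holds if $K$ is constant along each translate of $\alpha_1$. It also holds if $K$ is the restriction of a polynomial on $\R^m$. For graphs, curvatures depending on only some of the variables were considered in \cite{rh}.

Our method gives two further results on hypersurfaces. The first says that two of the summands being curves already rules out a non-zero constant $K$.

\begin{theorem}\label{t2}
Let $\alpha_1(u_1)+\alpha_2(u_2)+\gamma(u_3,\dots,u_n)$ be a smooth immersion into $\R^{n+1}$, $n\geq2$, where $\gamma$ is arbitrary (a point if $n=2$). If $K$ is constant, then $K=0$.
\end{theorem}

The second concerns the $r$-th elementary symmetric function $S_r$ of the principal curvatures.

\begin{theorem}\label{t3}
Let $r$ be odd. If $S_r$ is a non-zero constant on a translation hypersurface $M\subset\R^{n+1}$, then $r=1$ and $M$ is part of the product of a circle and $\R^{n-1}$.
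\end{theorem}

For $r=1$ this solves \cite[Problem 1]{ay} for non-zero constant mean curvature. Earlier results cover the graphs $\sum f_i(x_i)$ (\cite{cst,lsss,liu,seo}) and the surfaces of $\R^3$ with one planar generating curve (Hasanis \cite{ha}). For those graphs, a constant $S_r$ also vanishes when $r<n$ is even (\cite{lss,lsss}). We do not know whether this remains true for arbitrary curves.

In Sec.~\ref{sec2} we collect the local formulas and construct the valuations that take the place of the explicit eliminations of \cite{hl}. Sec.~\ref{sec3} treats hypersurfaces and contains the proofs of Ths.~\ref{t2} and \ref{t3}. In Sec.~\ref{sec4} we express $K$ by derivatives of angles and finish the proof of Th.~\ref{t1}. None of the classification results quoted above is used.

\section{Preliminaries}\label{sec2}

We parametrize the generating curves by arc length and write
$$\partial_i=\frac{\partial}{\partial u_i},\qquad \tv_i=\alpha_i',\qquad W=\det\big(\langle\tv_i,\tv_j\rangle\big)>0.$$
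Since $\partial_i\partial_j\Psi=0$ for $i\neq j$, the second fundamental form is diagonal. For every normal vector $\eta$ we therefore have
\begin{equation}\label{eq:det}
\det A_\eta=\frac1W\prod_{i=1}^n\langle\alpha_i'',\eta\rangle .
\end{equation}
We first split off the cylindrical directions of a hypersurface.

\begin{lemma}\label{l:split}
Let $M\subset\R^{n+1}$ be a translation hypersurface and let $k$ be the maximum rank of its shape operator. Then $M$ is part of a product $M'\times U$, where $U$ is a linear subspace of dimension $n-k$ and $M'\subset U^\perp$ is the projection of $M$. If $k\geq1$, then $M'$ is a translation hypersurface of $U^\perp$ whose Gauss--Kronecker curvature is not identically zero. In particular, $M$ is cylindrical if $K=0$.
\end{lemma}

\begin{proof}
Let $\N$ be the unit normal and $L_i=\langle\alpha_i'',\N\rangle$. Then $\langle\partial_i\N,\tv_j\rangle=-\delta_{ij}L_i$. So $\partial_i\N=0$ exactly where $L_i=0$, and the rank of the shape operator is the number of non-zero $L_i$. The cases $k=0$ and $k=n$ are clear. Otherwise, reorder the curves and write $x=(u_1,\dots,u_k)$, $y=(u_{k+1},\dots,u_n)$, so that $L_1\cdots L_k\neq0$ on $B\times\{y_0\}$ for some $y_0$ and some compact box $B$ with non-empty interior.

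The set $Z$ of all $y$ such that $\N(\cdot,y)=\N(\cdot,y_0)$ on $B$ is closed. If $y\in Z$, then $L_1\cdots L_k\neq0$ on $B\times\{y\}$, hence on $B\times V$ for a connected neighbourhood $V$ of $y$. By the maximality of $k$ we have $L_j=0$, and thus $\partial_j\N=0$, on $B\times V$ for $j>k$. Hence $Z$ is also open, and it contains every $y$.

It follows that $\tv_{k+1},\dots,\tv_n$ always lie in the orthogonal complement $U$ of $\N(B\times\{y_0\})$. As $\N(\cdot,y_0)$ immerses $B$ into the unit sphere, $\dim U\leq n-k$. Thus $\tv_{k+1},\dots,\tv_n$ is a basis of $U$ at every point. Consequently, the projections of $\alpha_{k+1},\dots,\alpha_n$ to $U^\perp$ are constant, and those of $\alpha_1,\dots,\alpha_k$ generate an immersed hypersurface of $U^\perp$. Its unit normal is $\N$, which has rank $k$ on $B$.
\end{proof}

We now set up the algebraic tool. Fix a point of the parameter domain, called the base point, and take it as the origin. Inside the field of fractions of $\C[[u_1,\dots,u_n]]$ consider
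\begin{itemize}[noitemsep]
\item the fields of fractions $\cG$ of $\C[[u_1]]$ and $\cF$ of $\C[[u_2,\dots,u_n]]$;
\item the ring $\cR$ of finite sums $\sum f_lg_l$ with $f_l\in\cF$ and $g_l\in\cG$;
\item the field of fractions $\cE$ of $\cR$;
\item the field $\Omega$ of all elements that are algebraic over $\cE$.
\end{itemize}
All of them are stable under every $\partial_i$. We identify a smooth function with its Taylor series at the base point when we regard it as an element of these rings. For instance, $W\in\cR$ and $\sqrt W\in\Omega$. No convergence is needed, because our aim is only to show that a function vanishes at the base point, which is arbitrary.

A valuation of $\Omega$ is a map $v:\Omega\to\mathbb Q\cup\{\infty\}$, infinite only at $0$, with $v(ab)=v(a)+v(b)$ and $v(a+b)\geq\min\{v(a),v(b)\}$. It is trivial on a subfield if it vanishes on the non-zero elements of that subfield. The next lemma is known in the theory of valued differential fields (see \cite[Ch.~6]{adh}); we include a proof.

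\begin{lemma}\label{l:ext}
Let $\Lambda\supset\C$ be a subfield over which $\Omega$ is algebraic. Let $v$ be a valuation of $\Omega$, trivial on $\C$, with $v(\Lambda\setminus\{0\})=\mathbb Z$. Let $\delta$ be a derivation of $\Omega$ with $v(\delta a)\geq v(a)$ for all $a\in\Lambda$. Then:
\begin{enumerate}[label=(\roman*)]
\item $v(\delta a)\geq v(a)$ for all $a\in\Omega$.
\item If $v(a)\geq0$ implies $v(\delta a)>0$ for $a\in\Lambda$, then it does so for $a\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider $a$ in a finite extension $\Lambda'\subset\Omega$ of $\Lambda$. Let $\cO\subset\cO'$ be the discrete valuation rings of $\Lambda$ and $\Lambda'$, with uniformizers $p$ and $q$. We use the following observation.

$(*)$ \emph{If a derivation $D$ of $\Omega$ satisfies $v(Da)\geq v(a)$ on $\Lambda'$ and $v(Da)>0$ on $\cO$, then $v(Da)>0$ on $\cO'$.}

Indeed, $D$ induces a derivation from the residue field of $\Lambda'$ into that of $\Omega$ which vanishes on the residue field of $\Lambda$. The residue extension is algebraic and of characteristic zero, so the induced derivation is zero.

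By $(*)$, assertion (ii) follows from (i). To prove (i), recall that $\cO'$ is a localization of the integral closure of $\cO$ in $\Lambda'$, and that this closure has finitely many generators $b_1,\dots,b_s$ as an $\cO$-module. Set
$$\mu=\min\{0,\ v(\delta b_1),\dots,v(\delta b_s),\ v(\delta q/q)\}.$$
The product and quotient rules give $v(\delta a)\geq\mu$ on $\cO'$. Every non-zero $a\in\Lambda'$ is a power of $q$ times a unit, so $v(\delta a/a)\geq\mu$. It remains to see that $\mu=0$.

Suppose $\mu<0$ and take $c\in\Omega$ with $v(c)=-\mu$. Applying $(*)$ to $c\delta$, we get $v(\delta a)>\mu$ on $\cO'$, in particular for $a=b_1,\dots,b_s$. Moreover $q^e=pw$ with $e\geq1$ and $w$ a unit of $\cO'$, so $e\,\delta q/q=\delta p/p+\delta w/w$ also has value greater than $\mu$. This contradicts the definition of $\mu$.
\end{proof}

The next proposition separates the zeros and poles in $u_1$ whose position depends on the other variables from those whose position does not. We borrow the names from the fixed and movable singularities of differential equations.

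\begin{proposition}\label{p:val}
There are two families of valuations of $\Omega$, called fixed and movable, which are trivial on $\cF$ and have the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $v(f)\geq0$ for all fixed and all movable $v$, then $\partial_1f=0$.
\item If $v$ is fixed, then $v(\partial_jf)\geq v(f)$ for all $f\in\Omega$ and $j\geq2$.
\item If $v$ is movable, then $v\geq0$ on $\cR$ and $v(\cE\setminus\{0\})=\mathbb Z$.
\item If $v$ is movable and $f\in\Omega\setminus\{0\}$, then $v(\partial_if)\geq v(f)-1$ for all $i$. The inequality is strict if $v(f)=0$. It is an equality if $v(f)\neq0$ and $i=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $g_1,\dots,g_s\in\cG$ are linearly independent over $\C$, their Wronskian is not zero. Hence, for $f_1,\dots,f_s\in\cF$,
\begin{equation}\label{eq:wr}
p=\sum_{l=1}^s f_lg_l\quad\Longrightarrow\quad f_1,\dots,f_s\in\cG p+\cG\,\partial_1p+\dots+\cG\,\partial_1^{s-1}p .
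\end{equation}
Let $Y$ be a transcendence basis of $\cG$ over $\C$. By (\ref{eq:wr}) with $p=0$, the set $Y$ is algebraically independent over $\cF$. So $\cF[Y]\subset\cR$ is a polynomial ring, hence a unique factorization domain, and $\Omega$ is algebraic over $\Lambda=\cF(Y)$.

On $\Lambda$ consider the valuation $v_\infty=-\deg$, where $\deg$ is the total degree, and the $p$-adic valuations $v_p$ for irreducible $p\in\cF[Y]$. We call \emph{fixed} all the extensions to $\Omega$ of $v_\infty$ and of those $v_p$ for which $p$ is an $\cF$-multiple of an element of $\C[Y]$. We call \emph{movable} all the extensions of the remaining $v_p$.

(a) The element $f$ is integral over the valuation ring of each $v_p$ and of $v_\infty$. So the coefficients of its minimal polynomial over $\Lambda$ lie in all these rings, that is, in $\cF$. Thus $f$ is algebraic over $\cF$. Since $\partial_1$ vanishes on $\cF$, we get $\partial_1f=0$.

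(b) For $j\geq2$, $\partial_j$ acts on $\cF[Y]$ by differentiating the coefficients. It does not raise the degree, and it preserves divisibility by any element of $\C[Y]$. Thus $v(\partial_jf)\geq v(f)$ on $\cF[Y]$. The inequality extends to $\Lambda$ by the quotient rule and to $\Omega$ by Lemma \ref{l:ext}.

(c) Let $v$ be a movable extension of $v_p$. As $\C$ is algebraically closed, irreducible elements of $\C[Y]$ stay irreducible in $\cF[Y]$. So $p$ divides no non-zero element of $\C[Y]$. Hence $v$ is trivial on $\C(Y)$ and on its algebraic extension $\cG$, and $v\geq0$ on $\cR$. By the primitive element theorem, each element of $\cE$ lies in $\Lambda(g)$ for some $g\in\cG$. The minimal polynomial of $g$ over $\C(Y)$ has coefficients of non-negative value and discriminant of value zero. Therefore $\Lambda(g)/\Lambda$ is unramified at $v$, and $v$ takes integer values on $\Lambda(g)\setminus\{0\}$.

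(d) Since $\partial_i\cF[Y]\subset\cR$, we have $v(\partial_ia)\geq0$ for all $a\in\Lambda$ with $v(a)\geq0$. Writing the non-zero elements of $\Lambda$ as powers of $p$ times units, we see that both parts of Lemma \ref{l:ext} apply to $\delta=p\,\partial_i$. This gives the inequality, and its strictness when $v(f)=0$.

We claim that $v(\partial_1p)=0$. Otherwise $v(\partial_1p)\geq1=v(p)$ by (c), so Lemma \ref{l:ext}(i) applies to $\partial_1$ itself and $v(\partial_1^kp)\geq1$ for all $k\geq0$. Expand $p$ in monomials. By (\ref{eq:wr}) its coefficients have positive value, which is impossible because $v$ is trivial on $\cF$. This proves the claim.

Finally, if $v(f)\neq0$, write $f^e=p^kw$ with non-zero integers $e,k$ and $v(w)=0$. In
$$e\,\frac{\partial_1f}{f}=k\,\frac{\partial_1p}{p}+\frac{\partial_1w}{w}$$
the first term on the right has value $-1$ and the second has a greater value. Hence $v(\partial_1f)=v(f)-1$.
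\end{proof}

We also need the following consequence, a differential form of Rosenlicht's lemma on the units of a product of varieties.

\begin{lemma}\label{l:unit}
If $h\in\cE$ and $v(h)=0$ for every movable $v$, then $\partial_1(\partial_jh/h)=0$ for all $j\geq2$.
\end{lemma}

\begin{proof}
Let $f=\partial_jh/h\in\cE$. For fixed $v$ we have $v(f)\geq0$ by (b). For movable $v$ we have $v(f)>-1$ by (d), hence $v(f)\geq0$ by (c). Now apply (a).
\end{proof}

\section{A particular case of Theorem \ref{t1}: hypersurfaces}\label{sec3}

Consider first any hypersurface $\alpha_1(u_1)+\Gamma(u_2,\dots,u_n)$ of $\R^{n+1}$, $n\geq2$, with $\alpha_1$ parametrized by arc length. Near the base point choose an orthonormal frame $\mathbf e_1,\mathbf e_2$ of the normal plane of $\Gamma$, depending only on $u_2,\dots,u_n$. Extend $\langle\,,\rangle$ complex bilinearly and set
$$\zeta=\mathbf e_1+\iu\mathbf e_2,\qquad z=\langle\tv_1,\zeta\rangle=\rho e^{\iu\theta},\qquad h=\frac{z}{\bar z}=e^{2\iu\theta},$$
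where $\rho>0$ and $\theta$ are smooth real functions. Then $z,\bar z\in\cR$, $h\in\cE$ and $\rho,e^{\iu\theta}\in\Omega$. Moreover,
\begin{equation}\label{eq:theta}
2\iu\,\partial_j\theta=\partial_jh/h,\qquad 1\leq j\leq n.
\end{equation}
The determinant of the first fundamental form is $W=W_0\rho^2$, where $W_0$ is the corresponding determinant for $\Gamma$. A unit normal is
\begin{equation}\label{eq:N}
\N=-\sin\theta\,\mathbf e_1+\cos\theta\,\mathbf e_2,
\end{equation}
and $\langle\alpha_1'',\N\rangle=\rho\,\partial_1\theta$. As the second fundamental form is block diagonal, with this orientation we obtain
\begin{equation}\label{eq:Krho}
K\rho=T\,\partial_1\theta,\qquad T=\frac{1}{W_0}\det\big(\langle\partial_j\partial_k\Gamma,\N\rangle\big)_{j,k\geq2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2}]
Suppose that $K$ is a non-zero constant and take $\Gamma=\alpha_2+\gamma$. By (\ref{eq:Krho}), $T$ and $\partial_1\theta$ vanish nowhere. By (\ref{eq:N}), $T$ is a real trigonometric polynomial in $\theta$ whose coefficients do not depend on $u_1$. So in $\Omega$ we can write
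$$T=\sum_{k=-d}^dc_ke^{\iu k\theta},\qquad c_k\in\cF,\quad c_{-k}=\bar c_k,\quad c_d\neq0,\quad d\geq 0.$$
Assume that $v(h)\neq0$ for some movable $v$. The non-zero terms of this sum have the distinct values $k\,v(h)/2$, so $v(T)=-d\,|v(h)|/2\leq0$. Also $v(\partial_1\theta)=-1$, by (\ref{eq:theta}) and Prop.~\ref{p:val}(d). This contradicts (\ref{eq:Krho}), because $v(K\rho)=v(z\bar z)/2\geq0$.

Lemma \ref{l:unit} now gives $\partial_1\partial_j\theta=0$ at the base point for $j\geq2$. The same argument applies at all nearby points, so locally $\partial_1\theta$ is a non-vanishing function of $u_1$ alone. After reparametrizing $\alpha_1$ we have $\partial_1\theta=1$, and (\ref{eq:N}) yields
$$|\partial_1\N|=1,\qquad\partial_1^2\N=-\N.$$
Exchanging the two curves and reparametrizing $\alpha_2$, we also get $|\partial_2\N|=1$ and $\partial_2^2\N=-\N$. Then
$$\partial_1\langle\partial_1\N,\partial_2\N\rangle=-\langle\N,\partial_2\N\rangle+\tfrac12\partial_2|\partial_1\N|^2=0,$$
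and likewise $\partial_2\langle\partial_1\N,\partial_2\N\rangle=0$.

Fix $u_3,\dots,u_n$. Since $K\neq0$, the map $(u_1,u_2)\mapsto\N$ is a local parametrization of the unit sphere of the three-dimensional normal space of $\gamma$. We have just shown that its first fundamental form has constant coefficients. But the sphere is not flat, a contradiction.
\end{proof}

Together with Lemma \ref{l:split}, this proves Th.~\ref{t1} for hypersurfaces with constant $K$. The next proposition will handle the curvatures of odd order.

\begin{proposition}\label{p:odd}
Let $M\subset\R^{n+1}$, $n\geq2$, be a translation hypersurface with $K\neq0$ at the base point. Then $\sqrt W\notin\cE$. Consequently, if $r$ is odd and $S_r\neq0$ at the base point, then $S_r\notin\cE$.
\end{proposition}

\begin{proof}
Take $\Gamma=\alpha_2+\dots+\alpha_n$, and rotate the frame $\mathbf e_1,\mathbf e_2$ so that $\theta(0,u_2,\dots,u_n)=0$. In this proof $j,k\geq2$.

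By (\ref{eq:det}), the real vector $\alpha_j''$ is not tangent to $\Gamma$ at the base point, so $\langle\alpha_j'',\zeta\rangle\neq0$ there. Differentiating $\langle\zeta,\tv_k\rangle=0$ and $\langle\zeta,\zeta\rangle=0$, we find
$$\langle\partial_j\zeta,\tv_k\rangle=-\delta_{jk}\langle\alpha_j'',\zeta\rangle,\qquad\langle\partial_j\zeta,\zeta\rangle=0.$$
Hence $\zeta,\partial_2\zeta,\dots,\partial_n\zeta$ is a basis over $\cF$ of the hyperplane $\zeta^\perp\subset\cF^{n+1}$, which contains every $\tv_j$.

Let $v$ be movable. We claim that $v(z)\in\{0,1\}$. If not, $v(z)\geq2$, and $\langle\tv_1,\partial_j\zeta\rangle=\partial_jz$ has positive value by Prop.~\ref{p:val}(d). Then $v(\langle\tv_1,w\rangle)>0$ for every $w\in\zeta^\perp$, in particular for $w=\tv_j$. This contradicts
$$1=\langle\tv_1,\tv_1\rangle=z\bar z+\sum_{j,k\geq2}g_0^{jk}\langle\tv_1,\tv_j\rangle\langle\tv_1,\tv_k\rangle,$$
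where the $g_0^{jk}\in\cF$ are the entries of the inverse metric of $\Gamma$. In the same way $v(\bar z)\in\{0,1\}$.

Suppose now that $\sqrt W\in\cE$. Since $\sqrt{W_0}\in\cF$, we have $\rho\in\cE$, so $v(z)+v(\bar z)=2v(\rho)$ is even. Thus $v(z)=v(\bar z)$, that is, $v(h)=0$, for every movable $v$. By Lemma \ref{l:unit}, the Taylor series of $\partial_j\theta$ does not involve $u_1$. By our choice of frame it is zero, and therefore $\partial_jh=0$ in $\cE$.

The hyperplane $\zeta^\perp$ contains the unit vector $\tv_2$, so the products $\langle\partial_j\zeta,\partial_k\zeta\rangle=-\langle\partial_j\partial_k\zeta,\zeta\rangle$ cannot all vanish. Hence $\zeta,\partial_2\zeta,\dots,\partial_n\zeta$ and a suitable $\partial_j\partial_k\zeta$ form a basis $w_0,\dots,w_n$ of $\cF^{n+1}$. Differentiating $\langle\tv_1,\zeta-h\bar\zeta\rangle=0$ gives $\langle\tv_1,w_l-h\bar w_l\rangle=0$ for all $l$, whence
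$$\det(w_0-h\bar w_0,\dots,w_n-h\bar w_n)=0.$$
This is a polynomial equation for $h$ over $\cF$ with non-zero constant term. So $h$ is algebraic over $\cF$ and $\partial_1h=0$. By (\ref{eq:theta}) and (\ref{eq:Krho}), $K$ vanishes at the base point, a contradiction.

For the last assertion, note that $\sqrt W\langle\alpha_i'',\N\rangle=\pm\det(\tv_1,\dots,\tv_n,\alpha_i'')\in\cR$ for all $i$. So the matrix of $\sqrt W A_{\N}$ has entries in $\cE$, and $W^{r/2}S_r\in\cE$. If $r$ is odd and $S_r$ is a non-zero element of $\cE$, this gives $\sqrt W\in\cE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $M'$ and $k$ be as in Lemma \ref{l:split}. Since $S_r\neq0$, we have $k\geq r$, and $M'$ has the same constant $S_r$ as $M$. If $k\geq2$, we contradict Prop.~\ref{p:odd} at a point where the Gauss--Kronecker curvature of $M'$ is not zero. Hence $k=r=1$, and $M'$ is a plane curve of non-zero constant curvature.
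\end{proof}

\section{Proof of Theorem \ref{t1}}\label{sec4}

The remaining work concerns even $n$ and arbitrary codimension. For $n=2$, the angle $\phi$ between the generating curves satisfies $K\sin\phi=-\partial_1\partial_2\phi$. This identity, the differential form of the formula of Hazzidakis \cite{haz}, is the starting point of \cite{hl}. In higher dimension we replace $\phi$ by a solid angle. The resulting formula is related to the Gauss--Bonnet theorem for polyhedra of Allendoerfer and Weil \cite{aw}; see \cite{mo} for a use of that theorem to extend the argument of Hazzidakis to submanifolds of constant negative curvature. We derive what we need directly, by a Gaussian computation of Kac--Rice type.

Let $S\subset\{1,\dots,n\}$. For $i\notin S$, project $\tv_i$ onto the orthogonal complement of the span of $\{\tv_l:l\in S\}$, and let $\tv_i^S$ be the unit vector in the direction of this projection. For distinct $i,j\notin S$, let $\phi_{ij}^S\in(0,\pi)$ be the angle between $\tv_i^S$ and $\tv_j^S$. Then
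\begin{equation}\label{eq:dep}
\phi_{ij}^S\ \text{depends only on the variables $u_l$ with $l\in S\cup\{i,j\}$.}
\end{equation}
Let $\xi$ be a standard Gaussian vector of $\R^m$, and define the normalized solid angles
$$P_S=\operatorname{Prob}\big(\langle\xi,\tv_i^S\rangle>0\ \text{for all } i\notin S\big),\qquad P_{\{1,\dots,n\}}=1.$$

We use Schl\"afli's differential formula in the form given by Plackett \cite{pl}. Let $(X_1,\dots,X_d)$ be a centered Gaussian vector with unit variances and positive definite correlation matrix $(r_{ij})$. Then $P=\operatorname{Prob}(X_1,\dots,X_d>0)$ is a smooth function of the $r_{ij}$, $i<j$, and
$$\frac{\partial P}{\partial r_{ij}}=\frac{\operatorname{Prob}(X_l>0\text{ for all } l\neq i,j\mid X_i=X_j=0)}{2\pi\sqrt{1-r_{ij}^2}}.$$
For $X_i=\langle\xi,\tv_i^S\rangle$ we have $r_{ij}=\cos\phi_{ij}^S$, and the conditional probability is $P_{S\cup\{i,j\}}$. By (\ref{eq:dep}), for $k\notin S$ this gives
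\begin{equation}\label{eq:sch}
\partial_kP_S=-\frac1{2\pi}\sum_{j\notin S\cup\{k\}}P_{S\cup\{j,k\}}\,\partial_k\phi_{jk}^S .
\end{equation}

\begin{lemma}\label{l:haz}
If $n$ is even, then
$$\partial_1\cdots\partial_nP_\emptyset=\frac{(n-1)!!}{(2\pi)^{n/2}}\,K\sqrt W .$$
\end{lemma}

\begin{proof}
Let $\chi_\varepsilon$ be a smooth non-decreasing function equal to $0$ on $(-\infty,-\varepsilon]$ and to $1$ on $[\varepsilon,\infty)$. Put $y_i=\langle\xi,\tv_i\rangle$. As $\varepsilon\to0$, the functions $P^\varepsilon=\mathbb E[\prod_i\chi_\varepsilon(y_i)]$ converge pointwise and boundedly to $P_\emptyset$. Each factor depends on only one of the variables, so
$$\partial_1\cdots\partial_nP^\varepsilon=\mathbb E\Big[\prod_{i=1}^n\chi_\varepsilon'(y_i)\langle\xi,\alpha_i''\rangle\Big].$$
Decompose $\xi=\xi^\top+\eta$ into its tangent and normal parts, which are independent. The vector $\xi^\top$ is a linear function of $y=(y_1,\dots,y_n)$, and the Gaussian density of $y$ equals $(2\pi)^{-n/2}W^{-1/2}$ at $y=0$. Since $\prod_i\chi_\varepsilon'(y_i)$ is an approximate identity in $y$, the right-hand side converges, locally uniformly in $(u_1,\dots,u_n)$, to
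$$\frac{1}{(2\pi)^{n/2}\sqrt W}\ \mathbb E\Big[\prod_{i=1}^n\langle\eta,\alpha_i''\rangle\Big]=\frac{(n-1)!!}{(2\pi)^{n/2}}\,K\sqrt W.$$
Here we have used (\ref{eq:K}) and (\ref{eq:det}). Thus the identity holds in the sense of distributions. Both sides are smooth, so it holds pointwise.
\end{proof}

The solid angles need not belong to $\Omega$. The next lemma shows that they disappear after differentiating in all the variables but the first. Let $\cA$ be the smallest real algebra of smooth functions which contains the constants and all the $\partial_k\phi_{ij}^S$ with $k\geq2$, and which is stable under $\partial_2,\dots,\partial_n$.

\begin{lemma}\label{l:alg}
If $n$ is even, then $\partial_2\cdots\partial_nP_\emptyset\in\cA$.
\end{lemma}

\begin{proof}
Let $Q_S$ be the function obtained by differentiating $P_S$ once with respect to each $u_l$ with $l\notin S\cup\{1\}$. We prove by descending induction that $Q_S\in\cA$ whenever $|S|$ is even. The lemma is the case $S=\emptyset$.

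If $|S|=n$, then $Q_S=1$. Otherwise at least two indices lie outside $S$, and we can choose $k\notin S$ with $k\neq1$. Differentiate (\ref{eq:sch}) once with respect to each $u_l$ with $l\notin S\cup\{1,k\}$. In the term of index $j$, take first the derivatives with $l\neq j$. By (\ref{eq:dep}) they act only on the first factor, and they turn that term into
$$Q_{S\cup\{j,k\}}\,\partial_k\phi_{jk}^S,$$
which lies in $\cA$ by induction. If $j=1$, no derivative is left. If $j\neq1$, it remains to apply $\partial_j$, which preserves $\cA$. Hence $Q_S\in\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Choose any base point. Hypothesis (\ref{eq:rank}) gives $K\in\cR$. If $n$ is odd, then $M$ is a hypersurface and $K=S_n$, so $K$ vanishes at the base point by Prop.~\ref{p:odd}.

Let $n$ be even. By Lemmas \ref{l:haz} and \ref{l:alg}, there is $f\in\cA$ with
\begin{equation}\label{eq:final}
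\partial_1f=K\sqrt W.
\end{equation}
Let $\phi$ be one of the angles $\phi^S_{ij}$. Then $\cos^2\phi$ is a rational function of the products $\langle\tv_a,\tv_b\rangle$ whose denominator does not vanish. So $\cos^2\phi\in\cE$ and $e^{\iu\phi}\in\Omega$. By Prop.~\ref{p:val}(b), for $k\geq2$ the element
$$\partial_k\phi=-\iu\,\frac{\partial_ke^{\iu\phi}}{e^{\iu\phi}}\in\Omega$$
has non-negative value at every fixed valuation. This property is preserved by sums and products and, again by (b), by $\partial_2,\dots,\partial_n$. Hence $f\in\Omega$, and $v(f)\geq0$ for every fixed $v$.

Let now $v$ be movable. Since $K,W\in\cR$, Eq.~(\ref{eq:final}) and Prop.~\ref{p:val}(c) give $v(\partial_1f)\geq0$. If $v(f)$ were negative, (d) would give $v(\partial_1f)=v(f)-1<0$. So $v(f)\geq0$ for movable $v$ as well. By (a), the Taylor series of $\partial_1f=K\sqrt W$ is zero, and $K$ vanishes at the base point.

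In both cases the base point was arbitrary, so $K=0$ everywhere. If $m=n+1$, then $M$ is cylindrical by Lemma \ref{l:split}.
\end{proof}

\begin{remark}
Three examples mark the limits of Th.~\ref{t1}.
\begin{enumerate}
\item In higher codimension there need not be a constant tangent direction, as the product of $n$ circles in $\R^{2n}$ shows.
\item The curves cannot be replaced by arbitrary submanifolds. The product $\mathbb S^2\times\mathbb S^2\subset\R^6$ is the sum of two surfaces and has $K=1/3$.
\item The ambient space must have finite dimension. Given a constant $K\neq0$, solve $F''=-K\sin F$ with $F(0)=\pi/2$. Near the origin the metric $ds^2+2\cos F(s+t)\,ds\,dt+dt^2$ has curvature $K$. Expand the analytic function $\cos F(s+t)$ as $\sum_{j\geq0}w_j(t)s^j$, where $w_0(0)=0$. For small $\varepsilon>0$, the curves
$$a(s)=\Big(\frac12,\frac s\varepsilon,\frac{s^2}{\varepsilon^2},\dots\Big),\qquad b(t)=\big(2w_0(t),\varepsilon w_1(t),\varepsilon^2w_2(t),\dots\big)$$
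of $\ell^2$ are analytic and have norm less than $1$ near $0$, and $\langle a,b\rangle=\cos F(s+t)$. The curves with unit tangents $(a,\sqrt{1-|a|^2},0)$ and $(b,0,\sqrt{1-|b|^2})$ then generate a translation surface of curvature $K$ in the Hilbert space $\ell^2\oplus\R^2$.
\end{enumerate}
\end{remark}

\end{document}
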